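\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\numberwithin{remark}{section}

\begin{document}

\title[Global well-posedness via a Riccati inequality]{Global well-posedness
for KdV and modified KdV on $\R$ and $\T$ via a Riccati inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q53, 35B45, 37K10}
\keywords{Korteweg--de Vries equation, a priori bounds, Gardner transform,
transport equation}

\begin{abstract}
We give a short proof of the global well-posedness theorems of Colliander,
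Keel, Staffilani, Takaoka and Tao for the KdV and modified KdV equations on
the line and on the circle. The a priori bound for a KdV solution $u$ comes
from the inequality $w_x+Nw+w^2\le u$. This inequality is arranged at time
zero by an explicit formula and is then propagated by a linear transport
equation. The bound requires no multilinear expansion, no operator
determinant and no continuity argument. The same transport identity,
together with Miura's transform, treats both signs of modified KdV.
\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

Let $M$ be $\R$ or $\T=\R/2\pi\Z$. The Korteweg--de Vries (KdV) initial
value problem
\begin{equation}\label{KdV}
 u_t+u_{xxx}=6uu_x,\qquad u(0)=\phi\in H^s(M;\R),
\end{equation}
is locally well-posed for $s>-\frac34$ on $\R$ and for $s\ge-\frac12$ on
$\T$. This theory is due to Bourgain \cite{B} for $s\geq0$ and to Kenig,
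Ponce and Vega \cite{KPV96} for negative $s$; the periodic endpoint is
worked out in \cite{CKSTT}. The modified KdV (mKdV) problem
\begin{equation}\label{mKdV}
 v_t+v_{xxx}=\pm6v^2v_x,\qquad v(0)=\phi\in H^s(M;\R),
\end{equation}
which is defocusing for the sign $+$ and focusing for the sign $-$, is
locally well-posed for $s\ge\frac14$ on $\R$ \cite{KPV93} and for
$s\ge\frac12$ on $\T$ \cite{B}. Other coefficients and other periods reduce
to these by scaling. Colliander, Keel, Staffilani, Takaoka and Tao
\cite{CKSTT} proved that all these local solutions are global, leaving aside
only mKdV in $H^{1/4}(\R)$. The purpose of this paper is to prove their
theorems by elementary means.

\subsection{GWP below the conservation law}

Since the local lifespan depends only on a Sobolev norm of the data, global
well-posedness (GWP) follows from an a priori bound on that norm. The
classical conservation laws give no such bound below $L^2$ for KdV, or
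between $L^2$ and $H^1$ for mKdV. The substitute used in \cite{CKSTT} is the
$I$-method. A truncated $L^2$ norm is corrected by cubic and quartic terms,
the resulting multipliers are estimated case by case, and the growth of the
corrected energy is controlled by quintilinear space-time estimates. The
endpoints $H^{-3/4}(\R)$ for KdV and $H^{1/4}(\R)$ for mKdV were reached
later in \cite{Guo,Kishimoto}.

Complete integrability gives bounds that are uniform in time. For KdV in
$H^{-1}(\R)$ these were found by Rybkin \cite{Rybkin} and by Buckmaster and
Koch \cite{BK}. Fractional indices were treated by Koch and Tataru
\cite{KoT} on the line, and by Killip, Vi\c{s}an and Zhang \cite{KVZ} in
both geometries. KdV is now known to be well-posed in $H^{-1}$, in the sense
that the smooth flow extends continuously \cite{KaT,KV}.

The simplest route to the results of \cite{CKSTT} that we know of is that of
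\cite{KVZ}. There the logarithm of a renormalized perturbation determinant
is expanded in a series of traces. A Hilbert--Schmidt norm is computed in
each geometry, the series is differentiated and shown to telescope, and a
continuity argument keeps the solution in the region of convergence. A
second determinant, attached to a different Lax operator, is used for mKdV.

\subsection{The operator $R_N$ and a Riccati inequality}

Put $R_N=(\partial_x+N)^{-1}$. Our aim is to show that a KdV solution obeys
\begin{equation}\label{goal}
 \|R_Nu(t)\|_{L^2}\le3\|R_N\phi\|_{L^2}
\end{equation}
for all $t$ and all large $N$. An integration in $N$, as in \cite{KVZ}, then
bounds every $H^s$ norm with $-1<s<0$. We obtain \eqref{goal} from a
decomposition
\begin{equation}\label{decomp}
 u=(\partial_x+N)w+\rho,\qquad \rho\ge w^2 .
\end{equation}
Given \eqref{decomp}, the single number $\int\rho$ controls both $w$ in
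$L^2$ and $\rho$ in $L^1$, and so controls $R_Nu=w+R_N\rho$ in $L^2$. Let
$w$ evolve by the \emph{linear} equation
\begin{equation}\label{transport}
 w_t=\partial_x\big((2u-N^2)w+Nu-u_x\big).
\end{equation}
Then $\int\rho$ is constant, because \eqref{KdV} and \eqref{transport} are
both in divergence form. Moreover $\rho-w^2$ solves a homogeneous transport
equation, so it keeps its sign. Thus \eqref{decomp} persists for all time.
Since it is only an inequality, a suitable $w(0)$ can simply be written
down.

The algebra behind this is classical. Equality in \eqref{decomp} is the
Gardner transform \cite{MGK}, and \eqref{transport} is the Riccati form of
the time part of the Lax pair \cite{Lax}. A transport equation of the same
kind, for the reciprocal of the diagonal Green's function, is used in
\cite{KV}. Exact inversion of Miura-type maps underlies the $H^{-1}$ results
of \cite{KPST,BK}. Closest to our argument is the work of Klaus, Koch and
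Liu \cite{KKL}, who invert the Gardner transform and identify
$\|w\|_{L^2}^2$ with the renormalized logarithm of the transmission
coefficient. To our knowledge, the new point here is that the Riccati
equation need not be solved at all: for real KdV, one explicit subsolution
and the method of characteristics suffice.

We prove the following four theorems. Global well-posedness means that the
local solutions of Proposition~\ref{local} below extend to all times, are
unique in the class of the local theory, and depend continuously on the data
in $C([-T,T];H^s)$ for every $T$.

\begin{theorem}\label{thm1}
KdV is globally well-posed in $H^s(\R)$ for every $s>-\frac34$.
\end{theorem}

\begin{theorem}\label{thm2}
KdV is globally well-posed in $H^s(\T)$ for every $s\ge-\frac12$.
\end{theorem}

\begin{theorem}\label{thm3}
Focusing and defocusing mKdV are globally well-posed in $H^s(\R)$ for every
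$s\ge\frac14$.
\end{theorem}

\begin{theorem}\label{thm4}
Focusing and defocusing mKdV are globally well-posed in $H^s(\T)$ for every
$s\ge\frac12$.
\end{theorem}

The proof also shows that the $H^s$ norm stays bounded for all time when
$s<0$ for KdV and when $s<1$ for mKdV. These statements are known; our
contribution is the proof. Beyond standard analysis, we quote only the local
theorems of \cite{B,KPV93,KPV96} and Bourgain's $L^4$ estimate. No result of
\cite{CKSTT} and no integrable theory is assumed.

\subsection{Outline}

Section~\ref{s:R} records two facts about $R_N$. Section~\ref{s:ineq} proves
\eqref{goal}, on $\R$ and $\T$ at once. Section~\ref{s:gwp} combines this
with the local theory to give Theorems~\ref{thm1} and~\ref{thm2}. So that
the periodic endpoint does not rest on \cite{CKSTT}, Section~\ref{s:T} gives
a short proof of local well-posedness in $H^{-1/2}(\T)$. A reader who
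accepts that result may skip the section. Section~\ref{s:mkdv} proves
Theorems~\ref{thm3} and~\ref{thm4}.

\subsection{Notation}

We write $\|f\|=\|f\|_{L^2(M)}$, $\int f=\int_Mf\,dx$ and
$\la\xi\ra=(1+\xi^2)^{1/2}$. The Fourier transform is unitary and
$\|f\|_{H^s}=\|\la\xi\ra^s\widehat f\|_{L^2}$. Implicit constants may depend
on $s$. A function of $x$ is called \emph{smooth} if it lies in every
$H^k(M)$. A function of $(t,x)$ is called smooth if it lies in
$C^\infty(J;H^k(M))$ for every $k$, where $J$ is a time interval containing
$0$. Products, derivatives and $R_N$ preserve these classes.

\section{The operator $R_N$}\label{s:R}

For $N\geq\frac12$, the operator $R_N$ is convolution with the kernel
\[
 K_N(x)=e^{-Nx}\mathbf 1_{x>0}\ \text{ on }\R,\qquad
 K_N(x)=\frac{e^{-Nx}}{1-e^{-2\pi N}}\quad(0\le x<2\pi)\ \text{ on }\T .
\]
In both cases $0\le K_N\le2$, $\int K_N=N^{-1}$ and $\|K_N\|^2\le N^{-1}$.
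Hence $R_N$ preserves nonnegativity, and
\begin{equation}\label{kernel}
 \|R_Nf\|_{L^\infty}\le2\|f\|_{L^1},\qquad
 \int R_Nf=\frac1N\int f,\qquad
 \|R_Nf\|\le N^{-1/2}\|f\|_{L^1}.
\end{equation}

The second fact recovers Sobolev norms from the family $R_N$. Its use in
this context is taken from \cite{KVZ}.

\begin{lemma}\label{integrate}
If $-1<s<0$ and $N_0\ge1$, then
\[
 N_0^{2s}\|f\|_{H^s}^2\lesssim
 \int_{N_0}^\infty\|R_Nf\|^2N^{1+2s}\,dN\lesssim\|f\|_{H^s}^2 .
\]
\end{lemma}

\begin{proof}
Let $A=\max(N_0,|\xi|)$ and consider
$\int_{N_0}^\infty(\xi^2+N^2)^{-1}N^{1+2s}\,dN$. The range $N\ge A$
contributes an amount comparable to $A^{2s}$. The remaining range
contributes at most $A^{-2}\int_0^AN^{1+2s}\,dN\lesssim A^{2s}$. Since
$\la\xi\ra\lesssim A\le N_0\la\xi\ra$, Plancherel's theorem gives the claim.
\end{proof}

\section{The Riccati inequality}\label{s:ineq}

\subsection{A transport identity}

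Let $u,w$ be smooth, possibly complex-valued, and let $N\geq0$. Define
\begin{equation}\label{defs}
\begin{aligned}
 a&=2u-N^2, &\qquad r&=w_t-\partial_x(aw+Nu-u_x),\\
 \rho&=u-w_x-Nw, & h&=\rho-w^2 .
\end{aligned}
\end{equation}
Thus $r=0$ is equation \eqref{transport}, and $h\ge0$ is the inequality in
\eqref{decomp}.

\begin{lemma}\label{identity}
We have
\begin{equation}\label{key}
 h_t-ah_x-4u_xh=(u_t+u_{xxx}-6uu_x)-(\partial_x+N+2w)r .
\end{equation}
\end{lemma}

\begin{proof}
Put $G=w_x+Nw+w^2=u-h$ and $L=\partial_x+N+2w$, so that $G_t=Lw_t$ and
$G_x=Lw_x$. By definition,
\[
 w_t-r=aw_x+\big[(N+2w)u_x-u_{xx}\big].
\]
Applying $L$ to the two terms on the right gives
\begin{align*}
 L(aw_x)&=aG_x+2u_xw_x,\\
 L\big[(N+2w)u_x-u_{xx}\big]&=2u_xw_x+(N+2w)^2u_x-u_{xxx}.
\end{align*}
Since $4w_x+(N+2w)^2=4G+N^2$, adding these yields
\[
 G_t-Lr=aG_x+(4G+N^2)u_x-u_{xxx}.
\]
Now substitute $G=u-h$ and use $a+4u+N^2=6u$.
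\end{proof}

\begin{lemma}\label{mass}
Suppose that $u$ solves KdV, $r=0$ and $\rho(0)\in L^1$. If $\rho(t)$ is
nonnegative or integrable, then $\int\rho(t)=\int\rho(0)$.
\end{lemma}

\begin{proof}
We have $\rho_t=\Phi_x$, where
$\Phi=3u^2-u_{xx}-(\partial_x+N)(aw+Nu-u_x)$ is smooth. On $\T$ this is
enough. On $\R$, integrate over $[0,t]\times[-\ell,\ell]$ and let
$\ell\to\infty$. The boundary terms vanish in the limit because $\Phi$ is
bounded and tends to zero at spatial infinity.
\end{proof}

\subsection{The a priori bound}

\begin{proposition}\label{apriori}
Let $u$ be a smooth real solution of \eqref{KdV} on a time interval $J$. If
$N\ge1$ and $N\ge16\|R_N\phi\|^2$, then \eqref{goal} holds for all $t\in J$.
Consequently, for $-1<s<0$,
\begin{equation}\label{Hsbound}
 \sup_{t\in J}\|u(t)\|_{H^s}\lesssim
 \big(1+\|\phi\|_{H^{-1}}^2\big)^{|s|}\|\phi\|_{H^s}.
\end{equation}
\end{proposition}

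\begin{proof}
{\bf Step 1. The initial decomposition.} Set
\[
 f=R_N\phi,\qquad g=R_{N/2}(2f^2),\qquad w(0)=f-g .
\]
By \eqref{kernel} we have $0\le g\le4\|f\|^2\le N/4$ and
$\int g=4N^{-1}\|f\|^2$. Therefore
\[
 \rho(0)=(\partial_x+N)g=2f^2+\tfrac N2g\ \ge\ 2f^2+2g^2\ \ge\ w(0)^2,
 \qquad \int\rho(0)=4\|f\|^2 .
\]

{\bf Step 2. Transport.} Let $X(t,y)$ solve $X_t=-a(t,X)$ with $X(0,y)=y$.
On compact time intervals, $a$ and all its derivatives are bounded. Hence
$X(t,\cdot)$ is a diffeomorphism of $M$, and $X_y$, $1/X_y$ and their
derivatives are bounded. The formula
\[
 w(t,X)X_y=w(0,y)+\int_0^t(Nu_x-u_{xx})(t',X(t',y))\,X_y(t',y)\,dt'
\]
therefore defines a smooth real solution $w$ of \eqref{transport} on all of
$J$. The right side of \eqref{key} now vanishes, so
\[
 h(t,X(t,y))=h(0,y)\exp\Big(4\int_0^tu_x(t',X(t',y))\,dt'\Big)\ge0 .
\]
Thus $\rho(t)\ge w(t)^2$ for all $t\in J$, and Lemma~\ref{mass} gives
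$\|w(t)\|^2\le\|\rho(t)\|_{L^1}=4\|f\|^2$.

{\bf Step 3. Conclusion.} Since $R_Nu=w+R_N\rho$ and
$\|f\|\le\frac14N^{1/2}$, \eqref{kernel} gives
\[
 \|R_Nu(t)\|\le2\|f\|+4N^{-1/2}\|f\|^2\le3\|f\| .
\]
This is \eqref{goal}. As $\|R_N\phi\|\le\|\phi\|_{H^{-1}}$ for $N\geq1$, it
holds for every $N\ge N_0:=1+16\|\phi\|_{H^{-1}}^2$. Square it and apply
Lemma~\ref{integrate} to obtain \eqref{Hsbound}.
\end{proof}

\begin{remark}
If $\psi>0$ and $\psi_x/\psi=w+\frac N2$, then
$h\psi=(-\partial_x^2+u+\frac{N^2}4)\psi$. Step 2 thus says that the
first-order form of the Lax evolution preserves positive supersolutions of
the Schr\"odinger equation, and not only its solutions.
\end{remark}

\section{Global well-posedness of KdV}\label{s:gwp}

\subsection{The local theory}

We state the local results for all four problems together. Fix an index
$\sigma$ as follows.
\begin{center}
\begin{tabular}{lll}
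 KdV on $\R$: & any $\sigma\in(-\frac34,0)$, & \cite{KPV96};\\[2pt]
 KdV on $\T$: & $\sigma=-\frac12$, & Section~\ref{s:T};\\[2pt]
 mKdV on $\R$: & $\sigma=\frac14$, & \cite{KPV93};\\[2pt]
 mKdV on $\T$: & $\sigma=\frac12$, & \cite{B}, see also \cite{KO}.
\end{tabular}
\end{center}

\begin{proposition}\label{local}
In each of these cases, for every $B>0$ there is
$\delta=\delta(\sigma,B)>0$ with the following property. If $s\ge\sigma$,
then each real $\phi\in H^s$ with $\|\phi\|_{H^\sigma}\le B$ gives rise to a
solution in $C([-\delta,\delta];H^s)$. The solution is unique in the space
in which it is constructed by contraction. On this set of data, the solution
map is continuous from $H^s$ to $C([-\delta,\delta];H^s)$.
\end{proposition}

The assertion for $s>\sigma$ is the usual persistence of regularity that
accompanies these contraction arguments. In particular, smooth data give
smooth solutions on $[-\delta,\delta]$.

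\subsection{Iteration}\label{s:iter}

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
Let $\phi\in H^s$, and take $\sigma\le s$ from the list above. Choose smooth
$\phi_n\to\phi$ in $H^s$. By \eqref{Hsbound} there is $B$, depending only on
$\sup_n\|\phi_n\|_{H^\sigma}$, such that the smooth solutions $u_n$ with
data $\phi_n$ satisfy $\|u_n(t)\|_{H^\sigma}\le B$ as long as they exist.
Proposition~\ref{local} may therefore be iterated with the fixed step
$\delta=\delta(\sigma,B)$, and each $u_n$ is global.

Let $u$ be the local solution with data $\phi$. By continuous dependence,
$u_n\to u$ in $C([-\delta,\delta];H^s)$. In particular
$\|u(\pm\delta)\|_{H^\sigma}\le B$, so the same argument applies from the
times $\pm\delta$, with the same $\delta$. By induction $u$ is global, and
$u_n\to u$ in $C([-T,T];H^s)$ for every $T$. Hence $u$ inherits the a priori
bounds. Uniqueness is a local property. Since $B$ is uniform on bounded sets
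of data, the solution map on $[-T,T]$ is locally a finite composition of the
continuous maps of Proposition~\ref{local}.
\end{proof}

\section{Local well-posedness of KdV on $\T$}\label{s:T}

This section proves Proposition~\ref{local} for periodic KdV. The function
spaces and the division into cases are those of \cite{B,KPV96,CKSTT}. We do
not rescale, so the period stays fixed, and Young's inequality replaces the
counting lemma used in \cite[Section~7]{CKSTT}.

If $c$ is the mean of $\phi$, the substitution
$u(t,x)=c+\widetilde u(t,x+6ct)$ preserves the equation and is continuous in
$(c,\widetilde u)$. We may therefore assume that all functions have spatial
mean zero.

\subsection{Spaces and linear estimates}

Let $\widehat u(k,\tau)$ be the space-time Fourier transform, and write
$\mu=\tau-k^3$. Define
\begin{align*}
 \|u\|_{X^{s,b}}&=\|\la k\ra^s\la\mu\ra^b\widehat u\|_{\ell^2_kL^2_\tau},\\
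 \|u\|_{Y^s}&=\|u\|_{X^{s,1/2}}
   +\|\la k\ra^s\widehat u\|_{\ell^2_kL^1_\tau},\\
 \|F\|_{Z^s}&=\|F\|_{X^{s,-1/2}}
   +\|\la k\ra^s\la\mu\ra^{-1}\widehat F\|_{\ell^2_kL^1_\tau}.
\end{align*}
Then $Y^s\subset C(\R;H^s)$. We quote Bourgain's estimate \cite{B} (see also
\cite{Tao}):
\begin{equation}\label{L4}
 \|u\|_{L^4(\R\times\T)}\lesssim\|u\|_{X^{0,1/3}} .
\end{equation}
Let $S(t)=e^{-t\partial_x^3}$. Fix a real $\eta\in C_c^\infty(\R)$ equal to
$1$ on $[-1,1]$, and put $\eta_\delta(t)=\eta(t/\delta)$ for
$0<\delta\le1$. The following estimates are standard.

\begin{lemma}\label{linear}
We have
\begin{gather}
 \|\eta_\delta u\|_{Y^s}+\delta^{-1/6}\|\eta_\delta u\|_{X^{s,1/3}}
 \lesssim\|u\|_{Y^s},\label{cutoff}\\
 \Big\|\eta(t)\Big(S(t)\phi+\int_0^tS(t-t')F(t')\,dt'\Big)\Big\|_{Y^s}
 \lesssim\|\phi\|_{H^s}+\|F\|_{Z^s}.\label{duhamel}
\end{gather}
\end{lemma}

\begin{proof}
Conjugate by $S(t)$ and fix $k$. We are left with functions of $t$ and the
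norm $\|f\|_Y=\|f\|_{H^{1/2}}+\|\widehat f\|_{L^1}$. By Young's inequality
this is an algebra norm, and $\|\eta_\delta\|_Y\lesssim1$ by scaling. Hence
$\|\eta_\delta f\|_Y\lesssim\|f\|_Y$. Also
$\|\eta_\delta f\|_{L^2}\lesssim\delta^{1/2}\|\widehat f\|_{L^1}$.
Interpolation gives \eqref{cutoff}.

In \eqref{duhamel}, the term with $\phi$ is a multiple of $\eta$. Split
$F=F_0+F_1$, where $\widehat{F_0}=\mathbf 1_{|\tau|\le1}\widehat F$. The
function $\eta\int_0^tF_0$ has $H^1$ norm $O(\|\widehat{F_0}\|_{L^1})$, and
$H^1\subset Y$. Finally, $\int_0^tF_1=P(t)-P(0)$ with
$\widehat P=\widehat{F_1}/i\tau$, and
\[
 |P(0)|\lesssim\|P\|_Y\lesssim
 \|F\|_{H^{-1/2}}+\|\la\tau\ra^{-1}\widehat F\|_{L^1}.\qedhere
\]
\end{proof}

\subsection{Bilinear estimate}

\begin{lemma}\label{bilinear}
If $u_1$ and $u_2$ have spatial mean zero, then
\[
 \|\partial_x(u_1u_2)\|_{Z^{-1/2}}\lesssim
 \|u_1\|_{Y^{-1/2}}\|u_2\|_{X^{-1/2,1/3}}
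 +\|u_1\|_{X^{-1/2,1/3}}\|u_2\|_{Y^{-1/2}} .
\]
\end{lemma}

\begin{proof}
Define $U_j$ by $\widehat{U_j}=|k|^{-1/2}|\widehat{u_j}|$. We must estimate
in $Z^0$ the function whose Fourier transform is
\[
 \sum_{k_1+k_2=k}\ \int_{\tau_1+\tau_2=\tau}|kk_1k_2|^{1/2}\,
 \widehat{U_1}(k_1,\tau_1)\,\widehat{U_2}(k_2,\tau_2),
\]
where $k,k_1,k_2\neq0$. With $\mu_j=\tau_j-k_j^3$ we have
$\mu_1+\mu_2-\mu=3kk_1k_2$. So one of $|\mu_1|,|\mu_2|,|\mu|$ is at least
$|kk_1k_2|$. By symmetry there are two cases.

{\bf Case 1.} $|\mu_1|\ge|kk_1k_2|$. Bound the multiplier by
$\la\mu_1\ra^{1/2}$. By Cauchy--Schwarz in $\tau$ and the dual of
\eqref{L4}, we have $L^{4/3}\subset X^{0,-1/3}\subset Z^0$. H\"older's
inequality in $L^2\times L^4$ and \eqref{L4} then give the bound
$\|U_1\|_{X^{0,1/2}}\|U_2\|_{X^{0,1/3}}$.

{\bf Case 2.} $|\mu|\ge|kk_1k_2|$. By \eqref{L4}, the $X^{0,-1/2}$ norm is
at most
\[
 \|U_1U_2\|_{L^2}\lesssim\|U_1\|_{X^{0,1/3}}\|U_2\|_{X^{0,1/3}}.
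\]
For the other part of the $Z^0$ norm, note that $|kk_2|\ge|k_1|/2$, whence
\[
 |kk_1k_2|^{1/2}\la\mu\ra^{-1}
 \le|kk_1k_2|^{-3/10}\la\mu\ra^{-1/5}
 \lesssim|k_1|^{-3/5}\la\mu\ra^{-1/5}.
\]
Because $\frac15+\frac13>\frac12$, the function
$\la\mu\ra^{-1/5}\la\mu_2\ra^{-1/3}$ is bounded in $L^2_{\tau_2}$, uniformly
in $k_1,k_2,\tau_1$. By Cauchy--Schwarz in $\tau_2$, the $L^1_\tau$ norm at
frequency $k$ is therefore at most a constant times
\[
 \sum_{k_1+k_2=k}|k_1|^{-3/5}\|\widehat{U_1}(k_1,\cdot)\|_{L^1}\,
 \|\la\mu_2\ra^{1/3}\widehat{U_2}(k_2,\cdot)\|_{L^2}.
\]
Since $|k_1|^{-3/5}\in\ell^2$, Young's inequality
$\ell^1*\ell^2\subset\ell^2$ bounds the $\ell^2_k$ norm of this expression
by $\|U_1\|_{Y^0}\|U_2\|_{X^{0,1/3}}$.
\end{proof}

\subsection{Contraction}

Let $s\ge-\frac12$. The proof of Lemma~\ref{bilinear} involves only the
absolute values of Fourier transforms, and
$\la k\ra^{s+1/2}\lesssim\la k_1\ra^{s+1/2}+\la k_2\ra^{s+1/2}$. Together
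with \eqref{cutoff}, this gives
\begin{equation}\label{tame}
 \|\partial_x(\eta_\delta u_1\cdot\eta_\delta u_2)\|_{Z^s}\lesssim
 \delta^{1/6}\big(\|u_1\|_{Y^s}\|u_2\|_{Y^{-1/2}}
 +\|u_1\|_{Y^{-1/2}}\|u_2\|_{Y^s}\big).
\end{equation}
By \eqref{duhamel} and \eqref{tame}, the map
\[
 u\longmapsto\eta(t)\Big(S(t)\phi
 +3\int_0^tS(t-t')\,\partial_x\big((\eta_\delta u)^2\big)(t')\,dt'\Big)
\]
is a contraction on the ball of radius $CB$ in the real mean-zero functions
of $Y^{-1/2}$, provided $\|\phi\|_{H^{-1/2}}\le B$ and $\delta^{1/6}B$ is
small. The fixed point solves KdV on $[-\delta,\delta]$ and is a Lipschitz
function of $\phi$. The same estimates on short subintervals give uniqueness
among restrictions of $Y^{-1/2}$ functions.

If $\phi\in H^s$, then \eqref{tame} shows that the iterates converge in
$Y^s$, with locally Lipschitz dependence on $\phi$, for a time step that
depends only on $s$ and the $H^{-1/2}$ norm of the data. That norm is $O(B)$
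along the solution on $[-\delta,\delta]$, so finitely many such steps cover
this interval. This proves Proposition~\ref{local} for KdV on $\T$.

\section{Global well-posedness for modified KdV}\label{s:mkdv}

As in \cite{CKSTT}, we pass to KdV by Miura's transform \cite{Miura}, which
is complex-valued in the focusing case. An inequality is then unavailable,
so we read \eqref{key} in the other direction: we impose $h=0$ and deduce
$r=0$. The resulting conserved quantity $\int w^2$ is the one known from
\cite{MGK,KKL}. Conservation of $\|v\|$ supplies the necessary smallness at
all times. Both signs and both geometries are treated together.

\begin{proposition}\label{mapriori}
Let $v$ be a smooth real solution of \eqref{mKdV} on a time interval $J$,
and let $\frac14\le s<1$. Then $\sup_{t\in J}\|v(t)\|_{H^s}$ is bounded by
an increasing function of $\|\phi\|_{H^s}$ that does not depend on $J$.
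\end{proposition}

\begin{proof}
{\bf Step 1. Miura's transform.} Put $z=v$ in the defocusing case and $z=iv$
in the focusing case. Then $z_t+z_{xxx}=6z^2z_x$. Let $u=z_x+z^2$. Taking
$N=0$ and $w=z$ in \eqref{defs} gives $h=0$ and $r=z_t+z_{xxx}-6z^2z_x=0$.
So $u$ solves KdV, by \eqref{key}.

Multiplying \eqref{mKdV} by $v$ and integrating shows that $m=\|v(t)\|$ is
constant. Fix $N\ge N_0:=1+400m^2$ and set $F=R_Nu$. By \eqref{kernel},
\[
 \|F(t)\|\le m+N^{-1/2}m^2<\tfrac1{10}N^{1/2}\qquad\text{for all }t\in J .
\]

{\bf Step 2. A conserved quantity.} For any $F\in L^2(M;\C)$ with
$\|F\|<\frac1{10}N^{1/2}$, \eqref{kernel} shows that $w\mapsto F-R_N(w^2)$
maps the ball $\|w\|\le\frac18N^{1/2}$ into its interior, with Lipschitz
constant $\frac14$. The fixed point satisfies $\|w-F\|\le\frac18\|w\|$.
Hence $\|w-F\|\le\frac17\|F\|$, and
\begin{equation}\label{close}
 \Big|\int w^2-\int F^2\Big|\le\|w-F\|\,\|w+F\|\le\tfrac13\|F\|^2 .
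\end{equation}
The map $F\mapsto w$ commutes with translations, and it is $C^\infty$ on
this ball of $L^2$ by the implicit function theorem. Apply it to
$F=R_Nu(t)$. Since $(t,y)\mapsto F(t,\cdot+y)$ is $C^\infty$ with values in
$L^2$, so is $(t,y)\mapsto w(t,\cdot+y)$. That is, $w$ is smooth.

By construction $w_x+Nw+w^2=u$, so $h=0$ and $\rho=w^2$. Now \eqref{key}
reads $(\partial_x+N+2w)r=0$. Therefore
$\|r\|=2\|R_N(wr)\|\le\frac14\|r\|$, and $r=0$. By Lemma~\ref{mass},
$\int w(t)^2$ is independent of $t$.

{\bf Step 3. Coercivity.} In the defocusing case $F$ is real. In the
focusing case its real part is $-R_N(v^2)$. In both cases, therefore,
\[
 \|F\|^2\le\Big|\int F^2\Big|+2\|R_N(v^2)\|^2 .
\]
Using \eqref{close} at times $t$ and $0$, we find
\[
 \tfrac23\|F(t)\|^2\le\Big|\int w(0)^2\Big|+2\|R_N(v(t)^2)\|^2
 \le\tfrac43\|F(0)\|^2+2\|R_N(v(t)^2)\|^2 .
\]
This holds for every $N\ge N_0$. Lemma~\ref{integrate}, with $s-1$ in place
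of $s$, gives
\[
 \|u(t)\|_{H^{s-1}}\lesssim
 N_0^{1-s}\big(\|u(0)\|_{H^{s-1}}+\|v(t)^2\|_{H^{s-1}}\big).
\]
Since $z_x=u-z^2$ and $\|v\|_{H^s}\le m+\|v_x\|_{H^{s-1}}$, it follows that
\begin{equation}\label{final}
 \|v(t)\|_{H^s}\lesssim N_0^{1-s}\big(\|\phi\|_{H^s}
 +\|\phi^2\|_{H^{s-1}}+\|v(t)^2\|_{H^{s-1}}\big).
\end{equation}
For $s=\frac14$ the last two terms are $O(m^2)$, because
$L^1\subset H^{-3/4}$. This proves the proposition for $s=\frac14$. For
$\frac14<s<1$, insert that bound into \eqref{final} by means of
$\|v^2\|_{H^{s-1}}\le\|v\|_{L^4}^2\lesssim\|v\|_{H^{1/4}}^2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm3} and~\ref{thm4}]
Repeat the iteration of Section~\ref{s:iter}, with $\sigma=\frac14$ on $\R$
and $\sigma=\frac12$ on $\T$, using Proposition~\ref{mapriori} in place of
\eqref{Hsbound}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} J.~Bourgain, \emph{Fourier transform restriction phenomena for
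certain lattice subsets and applications to nonlinear evolution equations.
II. The KdV-equation}, Geom. Funct. Anal. \textbf{3} (1993), 209--262.

\bibitem{BK} T.~Buckmaster and H.~Koch, \emph{The Korteweg--de Vries
equation at $H^{-1}$ regularity}, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire \textbf{32} (2015), 1071--1098.

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and
T.~Tao, \emph{Sharp global well-posedness for KdV and modified KdV on $\R$
and $\T$}, J. Amer. Math. Soc. \textbf{16} (2003), 705--749;
arXiv:math/0110045.

\bibitem{Guo} Z.~Guo, \emph{Global well-posedness of Korteweg--de Vries
equation in $H^{-3/4}(\R)$}, J. Math. Pures Appl. \textbf{91} (2009),
583--597.

\bibitem{KPST} T.~Kappeler, P.~Perry, M.~Shubin and P.~Topalov, \emph{The
Miura map on the line}, Int. Math. Res. Not. (2005), no.~50, 3091--3133.

\bibitem{KaT} T.~Kappeler and P.~Topalov, \emph{Global wellposedness of KdV
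in $H^{-1}(\T,\R)$}, Duke Math. J. \textbf{135} (2006), 327--360.

\bibitem{KPV93} C.~E.~Kenig, G.~Ponce and L.~Vega, \emph{Well-posedness and
scattering results for the generalized Korteweg--de Vries equation via the
contraction principle}, Comm. Pure Appl. Math. \textbf{46} (1993), 527--620.

\bibitem{KPV96} C.~E.~Kenig, G.~Ponce and L.~Vega, \emph{A bilinear estimate
with applications to the KdV equation}, J. Amer. Math. Soc. \textbf{9}
(1996), 573--603.

\bibitem{KV} R.~Killip and M.~Vi\c{s}an, \emph{KdV is well-posed in
$H^{-1}$}, Ann. of Math. (2) \textbf{190} (2019), 249--305.

\bibitem{KVZ} R.~Killip, M.~Vi\c{s}an and X.~Zhang, \emph{Low regularity
conservation laws for integrable PDE}, Geom. Funct. Anal. \textbf{28}
(2018), 1062--1090.

\bibitem{Kishimoto} N.~Kishimoto, \emph{Well-posedness of the Cauchy problem
for the Korteweg--de Vries equation at the critical regularity},
Differential Integral Equations \textbf{22} (2009), 447--464.

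\bibitem{KKL} F.~Klaus, H.~Koch and B.~Liu, \emph{Well-posedness for the KdV
hierarchy}, arXiv:2309.12773.

\bibitem{KoT} H.~Koch and D.~Tataru, \emph{Conserved energies for the cubic
nonlinear Schr\"odinger equation in one dimension}, Duke Math. J.
\textbf{167} (2018), 3207--3313.

\bibitem{KO} S.~Kwon and T.~Oh, \emph{On unconditional well-posedness of
modified KdV}, Int. Math. Res. Not. (2012), no.~15, 3509--3534.

\bibitem{Lax} P.~D.~Lax, \emph{Integrals of nonlinear equations of evolution
and solitary waves}, Comm. Pure Appl. Math. \textbf{21} (1968), 467--490.

\bibitem{Miura} R.~M.~Miura, \emph{Korteweg--de Vries equation and
generalizations. I. A remarkable explicit nonlinear transformation},
J. Math. Phys. \textbf{9} (1968), 1202--1204.

\bibitem{MGK} R.~M.~Miura, C.~S.~Gardner and M.~D.~Kruskal,
\emph{Korteweg--de Vries equation and generalizations. II. Existence of
conservation laws and constants of motion}, J. Math. Phys. \textbf{9}
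(1968), 1204--1209.

\bibitem{Rybkin} A.~Rybkin, \emph{Regularized perturbation determinants and
KdV conservation laws for irregular initial profiles}, Oper. Theory Adv.
Appl. \textbf{203}, Birkh\"auser, 2010, 427--444.

\bibitem{Tao} T.~Tao, \emph{Multilinear weighted convolution of $L^2$
functions, and applications to nonlinear dispersive equations}, Amer. J.
Math. \textbf{123} (2001), 839--908.

\end{thebibliography}

\end{document}
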